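\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\C{\mathcal C}
\def\P{\mathcal P}
\def\fin{f^{\rm in}}
\def\ekin{E_{\rm kin}}
\def\eps{\varepsilon}
\def\prf{\noindent{\bf Proof.} }
\def\prfe{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{A sharp criterion for the secular stability of steady states in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which steady states of the gravitational Vlasov-Poisson system survive weak external forces that supply no appreciable energy. Such forces can steer any bounded, compactly supported state to steady states whose velocity distribution is isotropic and decreasing. Every other steady state is therefore nonlinearly unstable in this sense, however small its anisotropy or rotation, while the regular isotropic decreasing ones are stable. In particular, a Camm type steady state is stable if and only if it does not depend on the angular momentum.
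\end{abstract}

\section{Introduction}

A collisionless galaxy which moves in its own field and in an external potential $\phi=\phi(t,x)$ is described by the system
\begin{gather}
\partial_t f+v\cdot\nabla_x f-\nabla(U_f+\phi)\cdot\nabla_v f=0, \label{vp}\\
U_f=-\frac1{|x|}*\rho_f,\qquad \rho_f=\int f\,dv. \label{poisson}
\end{gather}
Here $f=f(t,x,v)\ge0$ is the density of the stars in phase space, and $x,v\in\R^3$. For $\phi=0$ this is the Vlasov-Poisson system, which conserves the energy
\[
\H(f)=\ekin(f)-\frac1{8\pi}\int|\nabla U_f|^2dx,\qquad
\ekin(f)=\frac12\iint|v|^2f\,dv\,dx .
\]
Its spherically symmetric steady states are functions of the particle energy $E=\frac12|v|^2+U_f(x)$ and of $L=|x\times v|^2$. Those which depend on $E$ alone are called isotropic. A classical anisotropic family is that of Camm \cite{C},
\begin{equation}\label{camm}
f_0=(E_0-E-\gamma L)_+^k\,L^l .
\end{equation}
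For small $\gamma\geq0$ and $0<k<l+3/2$, Guo and Rein \cite{GR1} obtained such states as minimizers of an energy-Casimir functional and deduced their stability against spherically symmetric perturbations. Lemou, M\'ehats, and Rapha\"el \cite{LMR1} extended this to states which are strictly decreasing in $E$. Against general perturbations, nonlinear stability is known only for isotropic decreasing states \cite{GR2,LMR2,Le}. Strongly anisotropic ones are subject to the radial orbit instability \cite{PS,PP}, and the problem of finding a sharp criterion is posed in \cite{LMR2}.

We give such a criterion for stability under persistent perturbations. An energy-Casimir argument proves more than Lyapunov stability. An external potential leaves all Casimir functionals unchanged, so the steady state survives as long as the external field does not feed energy into the system. We call a steady state {\em secularly stable} if it survives all external fields which are weak and raise the energy only slightly. The main result is a converse to the energy-Casimir method: {\em a secularly stable steady state is, at each point $x$, a nonincreasing function of $|v|$.} No symmetry, smoothness, or spectral assumption is made. All anisotropic, all rotating, and all non-monotone steady states with bounded phase space density and compact support are thus unstable, by an amount which does not depend on the strength of the field. Together with \cite{LMR2,Le} this shows that a state (\ref{camm}) with $k>0$, $l\ge0$ is secularly stable exactly when $\gamma=l=0$.

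The criterion follows from a global statement: arbitrarily weak fields can relax any initial state to isotropic decreasing steady states. In general, ``weak'' refers to the norm $\|\nabla\phi\|_2$. For spherically symmetric states the force is also uniformly small. The Lyapunov stability of weakly anisotropic states for the isolated system, $\phi=0$, is not decided here.

The proof has to overcome two obstacles. First, a potential depends on $x$ only and cannot select stars by their velocity. We use short waves which travel faster than all the stars. To first order they have no effect, and to second order they act like a Hamiltonian which does depend on $v$. Secondly, the steering takes an uncontrolled time, during which the self-consistent field is unknown. We therefore minimize the energy over all states which can be reached. Near the infimum the field of the galaxy can hardly move, since this would release energy, and the problem becomes linear.

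Section 2 contains the definitions and some a priori bounds. In Section 3 we show that a stationary state from which no weak wave can extract energy is isotropic and decreasing. Section 4 provides a way to restore spherical symmetry at no cost in energy. The relaxation theorems are proven in Section 5, and the stability criterion in Section 6.

We close with the sources of some of the ideas. That dissipation destabilizes equilibria which do not minimize the energy goes back to Thomson and Tait. For model dissipation laws in Vlasov dynamics see \cite{K,BKMR}. Mar\'echal and Perez \cite{MP} proposed this as the mechanism of the radial orbit instability, and the underlying modes of negative energy are discussed in \cite{MPf,PA}. The energy available through arbitrary rearrangements was considered by Gardner \cite{Ga}. The term passivity is taken from \cite{PW,GP}, where it characterizes decreasing functions of a given Hamiltonian when arbitrary perturbations of that Hamiltonian are allowed. The second order effect of a wave is the ponderomotive Hamiltonian of plasma physics \cite{CK}. Extremal elements of a weakly closed set of reachable states were used by Shnirelman \cite{Sh} for the Euler equations. A survey of the stability problem is \cite{R2}.

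\section{Preliminaries; admissible motions}

Throughout, $\fin\ge0$ is a bounded function on $\R^6$ with compact support and mass $M>0$. We denote by $\F$ the set of all $f$ with $0\le f\le\|\fin\|_\infty$, $\int f\le M$, and $\ekin(f)<\infty$. Constants may depend on $\fin$. Weak convergence means weak-$*$ convergence in $L^\infty$, which is metrizable on $\F$. We use the standard estimates
\begin{gather}
\|\rho_f\|_{5/3}\le C\ekin(f)^{3/5},\qquad \|\nabla U_f\|_2^2\le C\ekin(f)^{1/2},\qquad f\in\F,\label{st1}\\
\|\nabla U\|_2\le C\|\rho\|_{6/5},\qquad \|\nabla U\|_\infty\le C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3},\label{st2}
\end{gather}
where $U=-|x|^{-1}*\rho$, cf.\ \cite{R1}. Thus $\H$ is bounded from below on $\F$, and a bound on $\H$ implies one on $\ekin$. If $f_n\rightharpoonup f$ with bounded kinetic energy, then $\nabla U_{f_n}\to\nabla U_f$ in $L^2_{\rm loc}$. A {\em steady state} is an $f\in\F$ which solves (\ref{vp}) with $\phi=0$ in the sense of distributions and does not depend on $t$.

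It is convenient to describe a solution through its total potential. A {\em motion} on $[0,T]$ is a pair $(f,W)$ with the following properties. The potential $W=W(t,x)$ is piecewise continuous in $t$ with respect to $\|\nabla W\|_2+\|\nabla W\|_\infty+\|D^2W\|_\infty$, and $f$ is transported by the measure preserving flow of $\dot x=v$, $\dot v=-\nabla W$. Then $f$ solves (\ref{vp}), (\ref{poisson}) with the external potential
\[
\phi:=W-U_f .
\]
Motions can be stopped and concatenated, and we call $f(T)$ the {\em end state}. A motion with $f(0)=\fin$ is {\em $\delta$-admissible} if
\begin{equation}\label{adm}
\|\nabla\phi(t)\|_2\le\delta\quad\mbox{and}\quad \H(f(t))\le\H(\fin)+\delta,\qquad 0\le t\le T .
\end{equation}
It is {\em strongly $\delta$-admissible} if (\ref{adm}) holds with $\|\cdot\|_2$ replaced by $\|\cdot\|_*:=\|\cdot\|_2+\|\cdot\|_\infty$.

A {\em smooth potential} is a function $V\in C^\infty(\R^3)$ which vanishes at infinity, has bounded derivatives of all orders, and satisfies $\nabla V\in L^2$. For such $V$ the Poisson equation gives the identity
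\begin{equation}\label{id}
\E_V(f):=\int\Bigl(\frac{|v|^2}2+V\Bigr)f+\frac1{8\pi}\|\nabla V\|_2^2
=\H(f)+\frac1{8\pi}\|\nabla V-\nabla U_f\|_2^2,
\end{equation}
which also underlies \cite{LMR2}. Finally we define
\[
\I:=\{g\in L^1(\R^6)\mid g\ge0,\ g(x,v')\le g(x,v)\mbox{ for a.~e.\ }(x,v,v')\mbox{ with }|v|<|v'|\}.
\]
These are the states which for a.~e.\ $x$ are nonincreasing functions of $|v|$. The set $\I$ is closed in $L^1$, contains the weak limits of its sequences in $\F$, and is invariant under translations and rotations.

Part (a) of the first lemma is due to Horst \cite{H}.

\begin{lemma}\label{bounds}
Let $c_1,c_2,P_0,R_0>0$. Consider all motions with $|\nabla W|\le\min(c_1,c_2/|x|^2)$ which start from some $f(0)\in\F$ supported in $\{|x|\le R_0,\ |v|\le P_0\}$. Then:
\begin{itemize}
\item[{\rm(a)}] $|v|^2\le P_0^2+24\sqrt{c_1c_2}$ on the support of $f(t)$.
\item[{\rm(b)}] $\rho_{f(t)}(x)\to0$ as $|x|\to\infty$, uniformly in $t$ and in the motion.
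\end{itemize}
\end{lemma}

\prf Each coordinate $y$ of a characteristic satisfies $|\ddot y|\le\min(c_1,c_2/y^2)$. On an interval where $\dot y$ keeps its sign, $\dot y^2$ therefore changes by at most $2\int_\R\min(c_1,c_2/y^2)\,dy=8\sqrt{c_1c_2}$. Going back to the last zero of $\dot y$, or to $t=0$, gives (a).

For (b) fix $\theta\in]0,1[$, and let $|v|\ge\theta$ and $|x\times v|\ge\theta|x||v|$. Then $|x-sv|\ge c_\theta(|x|+s)$ for $s\ge0$. As long as the backward characteristic through $(x,v)$ stays within distance $c_\theta(|x|+s)/2$ of $x-sv$, the force on it is at most $C_\theta(|x|+s)^{-2}$. Its distance from $x-sv$ is then at most $C_\theta s/|x|$. For large $|x|$ this persists for all $s$, and the characteristic never meets $\{|x|\le R_0\}$. So $f(t,x,v)=0$. By (a) the remaining velocities have measure $O(\theta^2)$. \prfe

\section{Passive states}

In this section $V$ is a smooth potential, $E=\frac12|v|^2+V(x)$, and $Z_t$ is the flow of $E$. With $\{a,b\}=\nabla_xa\cdot\nabla_vb-\nabla_va\cdot\nabla_xb$ we have $\frac d{dt}a\circ Z_t=\{a,E\}\circ Z_t$. We fix $P>0$ and consider states $g\in\F$ supported in $\{|v|\le P\}$. Such a state is {\em stationary} if $g\circ Z_t=g$ for all $t$. In that case $\int g\{E,b\}=0$ for all test functions $b$.

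A {\em wave} is a function $\psi\in C_c^\infty(]0,1[\times\R^3)$. If $Z^\psi_t$ is the flow of $E+\psi$, the work done by the wave is
\[
w(\psi,g):=\int g\,(E\circ Z_1^\psi-E).
\]
On $D:=\{|v|\le P+1\}$ the last factor vanishes for large $|x|$, so $w$ is weakly continuous in $g$. We call $g$ {\em passive} if, for every compact set $\Sigma\subset\,]0,1[\times\R^3$, we have $w(\psi,g)\ge0$ for all waves supported in $\Sigma$ with $\|\nabla\psi\|_\infty$ sufficiently small.

Let $\C$ be the cone of all finite sums
\begin{equation}\label{cone}
h=\sum_jh_j,\qquad h_j(x,v)=\frac{a_j(x)^2}{(u_j-n_j\cdot v)^2},
\end{equation}
where $a_j\in C_c^\infty(\R^3)$, $|n_j|=1$, and $u_j>P+2+\|\nabla V\|_\infty$. We regard these as functions on $D$.

The linear span of $\C$ consists of all sums $\sum_jb_j(x)(u_j-n_j\cdot v)^{-2}$ with $b_j\in C_c^\infty$. Expanding for $u\to\infty$, we see successively that every power $(n\cdot v)^m$, and hence every polynomial in $v$, is a $C^1$ limit of linear combinations of the functions $(u-n\cdot v)^{-2}$. Therefore
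\begin{equation}\label{dense}
\mbox{every $b\in C_c^\infty(\R^6)$ is a limit in $C^1(D)$ of elements of ${\rm span}\,\C$.}
\end{equation}

\begin{lemma}\label{waves}
Let $g$ be passive and $h\in\C$. Then $\int g\{E,h\}\ge0$. If $g$ is also stationary, then $\int g\{\{E,h\},h\}\ge0$.
\end{lemma}

\prf Fix $\tau\in]0,1[$. Choose $\alpha_j\in C_c^\infty(]0,\tau[)$ with $\int\alpha_j^2=2$, supported in pairwise disjoint closed intervals $I_j$. For large $\nu$ let
\[
\psi_t(x):=\sum_j\alpha_j(t)a_j(x)\cos\nu(n_j\cdot x-u_jt).
\]
For every smooth $b$, Duhamel's formula gives
\begin{equation}\label{duh}
\partial_\lambda\bigl(b\circ Z_t^{\lambda\psi}\bigr)=\Bigl\{b\circ Z_t^{\lambda\psi},\int_0^t\psi_s\circ Z_s^{\lambda\psi}ds\Bigr\}.
\end{equation}
Let $E^\lambda:=E\circ Z_1^{\lambda\psi}$ and $p^\lambda:=\int_0^1\psi_t\circ Z_t^{\lambda\psi}dt$. Then $\partial_\lambda E^\lambda=\{E^\lambda,p^\lambda\}$, and using this twice,
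\begin{equation}\label{exp}
E^\eps-E=\int_0^\eps\{E,p^\lambda\}\,d\lambda+\int_0^\eps\!\int_0^\lambda\{\{E^\mu,p^\mu\},p^\lambda\}\,d\mu\,d\lambda .
\end{equation}
All norms below are taken on $D$, where $p^\lambda$ vanishes outside a fixed bounded set.

Since $\nu^{-6}\psi$ is bounded in $C^6$, the derivatives of orders one to four of the flow of $E+\sigma\nu^{-6}\psi$ with respect to $(\sigma,x,v)$ are bounded, uniformly for $|\sigma|\le1$ and $t\in[0,1]$. Hence for $0\le\lambda\le\nu^{-6}$,
\begin{equation}\label{rem}
\|\partial_\lambda^2p^\lambda\|_{C^2}\le C\nu^{16},\qquad \|E^\lambda-E\|_{C^2}\le C\nu^6\lambda .
\end{equation}
Write $\tilde\psi_t=\psi_t\circ Z_t$ and $Z_t=(x_t,v_t)$. For $t\in I_j$ we have $\tilde\psi_t={\rm Re}\,(A_te^{i\nu S_t})$ with
\[
A_t=\alpha_j(t)a_j(x_t),\qquad S_t=n_j\cdot x_t-u_jt,\qquad \dot S_t=n_j\cdot v_t-u_j\le-1 .
\]
Repeated integration by parts in $t$ shows that $\|p^0\|_{C^2}=O(\nu^{-m})$ for every $m$. It also shows that for $t\in I_j$,
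\[
\int_0^t\tilde\psi_s\,ds={\rm Re}\,(B_te^{i\nu S_t})+O(\nu^{-4})\ \mbox{ in }C^3,\qquad B=\frac A{i\nu\dot S}+O(\nu^{-2}).
\]
The last expansion holds in every $C^r$ norm, and $B_t$ vanishes for $t\notin{\rm supp}\,\alpha_j$.

By (\ref{duh}), $\partial_\lambda p^\lambda|_{\lambda=0}=\int_0^1\{\tilde\psi_t,\int_0^t\tilde\psi_sds\}\,dt$. In this bracket the term with the factor $e^{2i\nu S_t}$ has a negligible time integral, again by integration by parts. Up to an error $O(1/\nu)$ in $C^2$, what remains is
\[
\frac12{\rm Re}\,\bigl(\{A,\bar B\}+i\nu\{S,A\bar B\}\bigr)=-\frac12\{S,A^2/\dot S\}+O(1/\nu)=\frac12\alpha_j(t)^2\,h_j\circ Z_t+O(1/\nu).
\]
In the last step we used that $Z_t$ preserves the bracket. Thus
\[
\partial_\lambda p^\lambda|_{\lambda=0}\to h^\tau:=\frac12\sum_j\int\alpha_j(t)^2\,h_j\circ Z_t\,dt\quad\mbox{in }C^2,\qquad\nu\to\infty .
\]

Now let $\eps=\nu^{-17}$. The waves $\eps\psi$ have fixed support and $\|\eps\nabla\psi\|_\infty\to0$, so $w(\eps\psi,g)\ge0$ for large $\nu$. By (\ref{rem}) we have $\eps^{-1}p^{\eps s}\to s\,h^\tau$ and $E^{\eps s}\to E$ in $C^2$, uniformly in $s\in[0,1]$. Hence (\ref{exp}) yields
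\[
\eps^{-2}w(\eps\psi,g)\to\frac12\int g\{E,h^\tau\}.
\]
If $g$ is stationary, the first term in (\ref{exp}) contributes exactly zero, and
\[
\eps^{-4}w(\eps\psi,g)\to\frac18\int g\{\{E,h^\tau\},h^\tau\}.
\]
Since $h^\tau\to h$ in $C^2$ as $\tau\to0$, both assertions follow. \prfe

\begin{lemma}\label{iso}
\begin{itemize}
\item[{\rm(a)}] If $g\circ Z_{-t}$ is passive for all $t\ge0$, then it converges weakly to a stationary state as $t\to\infty$.
\item[{\rm(b)}] A stationary passive state belongs to $\I$.
\end{itemize}
\end{lemma}

\prf For $h\in\C$ the function $t\mapsto\int h\;g\circ Z_{-t}$ is bounded, and by Lemma~\ref{waves} it is nonincreasing. So it converges, and by (\ref{dense}) $g\circ Z_{-t}$ has a weak limit. This limit is invariant under the flow, which proves (a).

For (b) let $b=\sum_jb_j(x)(u_j-n_j\cdot v)^{-2}\in{\rm span}\,\C$ and $|\xi|=1$, and put $\vartheta=N\xi\cdot x$. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the supports of the $b_j$, and a constant $K>\max_j\|b_j\|_\infty$. With $a_j=\chi\sqrt{K+b_j\cos\vartheta}$, formula (\ref{cone}) defines an element
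\[
h=h_0+b\cos\vartheta\in\C,
\]
where $h_0$ does not depend on $N$. As $N\to\infty$,
\[
\{\{E,h\},h\}=N^2\bigl[(\xi\cdot v)\,b\,\partial_\xi b\,\cos^2\vartheta+b\,\partial_\xi((\xi\cdot v)b)\sin^2\vartheta+q\cos\vartheta\bigr]+O(N).
\]
Here $\partial_\xi=\xi\cdot\nabla_v$, and $q=(\xi\cdot v)\,b\,\partial_\xi h_0$ does not depend on $N$. By Lemma~\ref{waves} and the Riemann-Lebesgue lemma,
\[
\int g\,\partial_\xi\bigl((\xi\cdot v)b^2\bigr)\ge0 .
\]
By (\ref{dense}) this holds for all $b\in C_c^\infty(\R^6)$. Every nonnegative test function is a $C^1$ limit of such squares $b^2$. So $\partial_\xi g\le0$ in the sense of distributions on $\{\xi\cdot v>0\}$, for every unit vector $\xi$.

Let $g_r$ be a mollification of $g$ with radius $r$. Then $\partial_\xi g_r\le0$ where $\xi\cdot v>r$. If $0<|v|<|v'|$, we can join $v$ to $v'$ by a smooth path $v(s)$ with $v(s)\cdot\dot v(s)>0$. For small $r$ the function $g_r(x,\cdot)$ does not increase along this path. Letting $r\to0$ at Lebesgue points we get $g(x,v')\le g(x,v)$. \prfe

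\section{Mixing and precession}

Waves destroy spherical symmetry, and in the proof of Theorem~\ref{sph} we need to restore it. Let $\rho\in L^1\cap L^\infty(\R^3)$ be nonnegative, spherically symmetric, and not zero. Let $V$ be the potential generated by the convolution $\tilde\rho$ of $\rho$ with a Gaussian. This is a smooth potential, it is real analytic, and $\tilde\rho>0$. We keep the notation $E$, $Z_t$, and write $\Lambda=x\times v$.

Let $m(r)$ be the mass of $\tilde\rho$ inside the radius $r$. Since $r^3V'(r)=r\,m(r)$ increases strictly from $0$ to $\infty$, the effective potential $V+L/(2r^2)$ has for each $L>0$ a single critical point. It is a nondegenerate minimum with value $E_{\min}(L)<0$. Hence orbits with $E>0$ escape to infinity. Up to a null set, $\{E<0\}$ is foliated by the two-dimensional tori on which $(E,\Lambda)$ is constant. In angle variables the flow on these tori is linear. Its frequencies $\omega=(\omega_1,\omega_2)$ are analytic functions on the connected set $\{L>0,\ E_{\min}(L)<E<0\}$. Let $\Pi$ be the orthogonal projection of $L^2(\R^6)$ onto the functions of $(E,\Lambda)$ which vanish for $E>0$.

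Let $\Theta(x):=e^{-|x|^2}x_3^2$, and let $Z_t^\eps$ be the flow of $E+\eps\Theta$.

\begin{lemma}\label{mix}
\begin{itemize}
\item[{\rm(a)}] For $g\in L^2$ we have $g\circ Z_{-t}\rightharpoonup\Pi g$ weakly in $L^2$ as $t\to\infty$.
\item[{\rm(b)}] There is a unitary group $T_s$ on the range of $\Pi$ which fixes the spherically symmetric functions and has the following properties. For $g=\Pi g$,
\[
g\circ Z^\eps_{-s/\eps}\to T_sg\quad\mbox{in }L^2,\qquad\eps\to0,
\]
locally uniformly in $s\ge0$. As $s\to\infty$, $T_sg$ converges weakly to the average of $g$ over the rotations about the $x_3$-axis.
\end{itemize}
\end{lemma}

\prf On $\{E>0\}$ assertion (a) follows from the escape of the orbits. On $\{E<0\}$ we expand in Fourier series on the tori. A nonconstant analytic function maps Lebesgue measure to an absolutely continuous measure. By the Riemann-Lebesgue lemma it is thus enough to show that $n\cdot\omega$ is not constant for $n\in\mathbb Z^2\setminus\{0\}$.

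At the circular orbit of radius $r$ the frequencies have the limits
\[
\omega_2^2=\frac{m(r)}{r^3},\qquad\omega_1^2=\omega_2^2+4\pi\tilde\rho(r).
\]
There is a sequence $r\to\infty$ with $r^3\tilde\rho(r)\to0$. Along it $\omega\to0$ and $\omega_1/\omega_2\to1$. For $r\to0$ we have $\omega_1/\omega_2\to2$. If $n\cdot\omega$ were constant, the constant would be zero, and $n_1+n_2=2n_1+n_2=0$. This forces $n=0$.

For (b) we denote the average over a torus by $\langle\cdot\rangle$. Each torus is invariant under the rotations of its orbital plane, so
\[
\langle e^{-|x|^2}x\otimes x\rangle=\frac c2\,(L\,{\rm Id}-\Lambda\otimes\Lambda),\qquad c=c(E,L):=\frac{\langle e^{-|x|^2}|x|^2\rangle}L>0 .
\]
Since $\{\Lambda,\Theta\}=-2e^{-|x|^2}x_3\,x\times e_3$ and $\{E,\Theta\}=-\{\Theta,E\}$, it follows that
\[
\langle\{\Lambda,\Theta\}\rangle=c\,\Lambda_3\,\Lambda\times e_3,\qquad\langle\{E,\Theta\}\rangle=0 .
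\]
Let $T_s$ be the transport by the flow of $\dot\Lambda=c\,\Lambda_3\,\Lambda\times e_3$ at fixed $E$. It rotates $\Lambda$ about $e_3$ by the angle $-sc\Lambda_3$. On each sphere $\{|\Lambda|^2=L\}$ the measure induced by $dv\,dx$ is a multiple of $d\Lambda_3\,d\varphi$, where $\varphi$ is the azimuth. So $T_s$ is unitary. The claim for $s\to\infty$ follows by Fourier expansion in $\varphi$ and the Riemann-Lebesgue lemma in $\Lambda_3$.

It remains to prove the convergence for $\eps\to0$. By density we may assume that $g$ is a smooth function of $(E,\Lambda)$ with compact support in $\{L>0,\ E_{\min}(L)<E<0\}$. Let $g_s=T_sg$ and $q_s=\partial_sg_s+\{g_s,\Theta\}$. Then $\Pi q_s=0$, and
\[
g_s\circ Z^\eps_{s/\eps}-g=\eps\int_0^{s/\eps}q_{\eps t}\circ Z^\eps_t\,dt .
\]
Split the integral into blocks of length $N$. The flow $Z^\eps_t$ preserves the measure, and $Z_t^\eps\to Z_t$ on $[0,N]$. Hence, uniformly for $s\le s_0$, the $L^2$ norm of the right hand side is at most
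\[
s_0\sup_{\sigma\le s_0}\Bigl\|\frac1N\int_0^Nq_\sigma\circ Z_t\,dt\Bigr\|_2+o(1),\qquad\eps\to0 .
\]
By (a) and the mean ergodic theorem the supremum tends to zero as $N\to\infty$, because the $q_\sigma$ form a compact set in $L^2$. \prfe

\section{Relaxation to isotropic steady states}

\begin{theorem}\label{gen}
For every $\delta>0$ there is a sequence $(f_n)$ of end states of $\delta$-admissible motions with the following property. For any shifts $a_n\in\R^3$, every weak limit point of $f_n(\cdot+a_n,\cdot)$ is a steady state which belongs to $\I$. If $\H(\fin)<0$, one of these limit points is not zero.
\end{theorem}

\prf Let $\mathcal R$ be the set of end states of $\delta$-admissible motions, including $\fin$, and let $H_*:=\inf_{\mathcal R}\H\le\H(\fin)$. Take $\kappa>0$ with $16\pi\kappa\le(\delta/4)^2$ and $2\kappa\le\delta$. By (\ref{id}) there exist $f_*\in\mathcal R$ and $V\in C_c^\infty(\R^3)$ with $\E_V(f_*)<H_*+\kappa$.

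{\em Step 1: Admissibility is automatic.} Consider the motions which start at $f_*$ and satisfy
\begin{equation}\label{class}
|\nabla W-\nabla V|\le\frac\delta5(1+|x|)^{-2},\qquad\E_V(f(t))\le H_*+2\kappa .
\end{equation}
We append them to an admissible motion which ends at $f_*$. We have $\|\nabla W-\nabla V\|_2\le\delta/2$, and $\H(f(t))\le\H(\fin)+\delta$ by (\ref{id}). So the combined motion is admissible as long as $\|\nabla V-\nabla U_{f(t)}\|_2\le\delta/2$. During that time $\H(f(t))\ge H_*$, and (\ref{id}) gives
\begin{equation}\label{close}
\|\nabla V-\nabla U_{f(t)}\|_2\le\sqrt{16\pi\kappa}\le\delta/4 .
\end{equation}
By continuity, (\ref{close}) holds throughout. Hence the set $\mathcal R_V$ of end states of the motions (\ref{class}) is contained in $\mathcal R$. Since $f_*$ and $V$ have compact support, Lemma~\ref{bounds}~(a) bounds the speeds in all these motions by some $P$.

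{\em Step 2: A passive state.} Let $\mathcal G$ be the set of weak limits of minimizing sequences of $\E_V$ in $\mathcal R_V$. It is nonempty and weakly closed. The motion with $W=V$ conserves $\E_V$, so $g\in\mathcal G$ implies $g\circ Z_{-t}\in\mathcal G$ for $t\ge0$.

Every $g\in\mathcal G$ is passive. Indeed, let $f_j\rightharpoonup g$ be minimizing, so that $\E_V(f_j)<H_*+\kappa$ for large $j$. Let $\psi$ be a wave with support in a given compact set. If $\|\nabla\psi\|_\infty$ is small enough, the motion from $f_j$ with $W=V+\psi$ satisfies (\ref{class}) on $[0,1]$. Its end state has $\E_V=\E_V(f_j)+w(\psi,f_j)$. Letting $j\to\infty$ we obtain $w(\psi,g)\ge0$.

By Lemma~\ref{iso}, $\mathcal G$ contains a stationary state $g\in\I$. It satisfies (\ref{close}) by lower semicontinuity.

{\em Step 3: The limit $\kappa\to0$.} Let $\kappa_n\to0$, and let $V_n$, $g_n$ be the corresponding objects. Let $(\zeta_i)$ be a sequence in $C_c(\R^6)$ which is dense in $L^1$. We choose $f_n\in\mathcal R_{V_n}$ such that
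\begin{equation}\label{shift}
\Bigl|\int(f_n-g_n)\,\zeta_i(\cdot-a,\cdot)\Bigr|\le C_i\sqrt{\kappa_n},\qquad i\le n,\ a\in\R^3 .
\end{equation}
For $a$ in a bounded set this is possible because $g_n$ is a weak limit of elements of $\mathcal R_{V_n}$. For large $|a|$ it is automatic. Indeed, if $\chi\in C_c^\infty$ is supported away from ${\rm supp}\,V_n$ and $f$ satisfies (\ref{close}), then
\[
4\pi\int\chi\rho_f=\int\nabla\chi\cdot(\nabla V_n-\nabla U_f)\le\|\nabla\chi\|_2\sqrt{16\pi\kappa_n}.
\]

Suppose that $f_n(\cdot+a_n,\cdot)\rightharpoonup g$ along a subsequence. By (\ref{shift}) also $g_n(\cdot+a_n,\cdot)\rightharpoonup g$, so $g\in\I$. The kinetic energies are bounded, and (\ref{close}) implies $\nabla V_n(\cdot+a_n)\to\nabla U_g$ in $L^2_{\rm loc}$. We can thus pass to the limit in $v\cdot\nabla_xg_n-\nabla V_n\cdot\nabla_vg_n=0$, and $g$ is a steady state.

If all limit points are zero, the mass of $f_n$ in unit balls tends to zero uniformly. With the bound on $\|\rho_{f_n}\|_{5/3}$ this gives $\|\nabla U_{f_n}\|_2\to0$. Since $\H(f_n)\to H_*$, we then have $0\le H_*\le\H(\fin)$. \prfe

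For spherically symmetric data the external force can be made uniformly small. It is in general not spherically symmetric.

\begin{theorem}\label{sph}
Let $\fin$ be spherically symmetric and $\delta>0$. There is a sequence $(f_n)$ of end states of strongly $\delta$-admissible motions which converges weakly to a spherically symmetric steady state $g\in\I$. Moreover, $f_n(\cdot+a_n,\cdot)\rightharpoonup0$ if $|a_n|\to\infty$, and $g\ne0$ if $\H(\fin)<0$.
\end{theorem}

\prf {\em Step 1: The limits of reachable states.} We use only motions with
\[
|\nabla W|\le\beta(x):=2\min(c_1,M/|x|^2).
\]
By Lemma~\ref{bounds}~(a), in such motions from $\fin$ the speeds are bounded by $P$, where $P^2=P_0^2+48\sqrt{c_1M}$. The spatial densities are thus bounded by $\rho_{\max}=\frac{4\pi}3P^3\|\fin\|_\infty$. By (\ref{st2}) they generate forces of size at most $CP^2$, and we fix $c_1$ so large that $CP^2\le c_1$. Then every spherically symmetric density with mass at most $M$ and bounded by $\rho_{\max}$ generates a force bounded by $\beta/2$.

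Let $\mathcal X$ be the weak closure of the set of end states of all these motions. On $\mathcal X$ the map $f\mapsto\nabla U_f$ is continuous from the weak topology to the norm $\|\cdot\|_*$. For the part of $\rho_f$ in a large ball this follows by compactness. The remaining part gives a uniformly small contribution by Lemma~\ref{bounds}~(b) and (\ref{st2}).

Let $\P\subset\mathcal X\times\R$ be the closure of the set of pairs $(f,\H(f))$, where $f$ is the end state of a strongly $\delta$-admissible motion with $|\nabla W|\le\beta$. This set is compact. The second component keeps track of energy which is lost at infinity. We shall repeatedly use the following fact.

\smallskip
\noindent(T) {\em Let $(g,\eta)\in\P$, and let $g(t)$, $0\le t\le T$, be a motion from $g$ with $|\nabla W|\le\beta$. Put $\eta(t)=\eta+\H(g(t))-\H(g)$. If}
\[
\sup_t\|\nabla W-\nabla U_{g(t)}\|_*<\delta\quad\mbox{\em and}\quad\sup_t\eta(t)<\H(\fin)+\delta,
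\]
{\em then $(g(T),\eta(T))\in\P$.}
\smallskip

To see this, apply the same $W$ to end states $f_j$ with $(f_j,\H(f_j))\to(g,\eta)$. Then $f_j(t_j)\rightharpoonup g(t)$ whenever $t_j\to t$. So $\nabla U_{f_j(t)}\to\nabla U_{g(t)}$ in $\|\cdot\|_*$, uniformly in $t$. The increments $-\int_0^t\int v\cdot\nabla W\,f_j$ of the kinetic energy converge uniformly as well, since $\nabla W$ vanishes at infinity. Hence the prolonged motions are strongly admissible for large $j$, and (T) follows.

{\em Step 2: A stationary minimizer.} Call a pair $(g,\eta)\in\P$ symmetric if $g$ is spherically symmetric. Let $(g_*,H_*)$ minimize $\eta$ among the symmetric pairs, so that $H_*\le\H(\fin)$. If $g_*=0$ we take $g=0$ and go to the last paragraph of the proof.

Densities with mass at most $M$ and bounded by $\rho_{\max}$ generate forces which are bounded in $C^{1/2}$. By interpolation there is $\delta_1>0$ such that, for two such forces, a difference of at most $\delta_1$ in $\|\cdot\|_2$ implies a difference of at most $\delta/2$ in $\|\cdot\|_*$. Take $\kappa>0$ with $8\pi\kappa\le(\delta_1/2)^2$ and $2\kappa<\delta$. Let $V$ be the potential of Section 4, built from $\rho_{g_*}$ with a Gaussian so narrow that $\|\nabla V-\nabla U_{g_*}\|_2^2<8\pi\kappa$. Then $|\nabla V|\le\beta/2$. The function
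\[
\E(g,\eta):=\eta+\frac1{8\pi}\|\nabla V-\nabla U_g\|_2^2
\]
is continuous on $\P$. By (\ref{id}) it changes along a motion by the same amount as $\int E\,g(t)$, where $E=\frac12|v|^2+V$.

Let $(g,\eta)$ minimize $\E$ among the symmetric pairs. The minimum $e$ satisfies $e<H_*+\kappa$. Since $\eta\ge H_*$, every such minimizer has
\begin{equation}\label{close2}
\|\nabla V-\nabla U_g\|_2\le\sqrt{8\pi\kappa}\le\delta_1/2 .
\end{equation}
The motion with $W=V$ preserves $\E$ and the symmetry. As long as $\|\nabla V-\nabla U_{g(t)}\|_2\le\delta_1$, (T) applies and shows that $(g(t),\eta(t))$ is again a minimizer, so that (\ref{close2}) holds. By continuity this is true for all $t\ge0$. In view of Lemma~\ref{mix}~(a) we may therefore assume that $g=\Pi g$.

{\em Step 3: This minimizer is passive.} By (\ref{st2}), $\|\nabla U_{g'}-\nabla U_g\|_2\le C\|g'-g\|_2^{1/3}$ for $g'\in\mathcal X$. Choose $r>0$ such that $\|g'-g\|_2\le2r$ implies $\|\nabla U_{g'}-\nabla U_g\|_2\le\delta_1/2$. Then (T) applies to every motion, starting at a pair in $\P$, along which
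\begin{equation}\label{safe}
|\nabla(W-V)|\le\frac\beta2,\quad\|\nabla(W-V)\|_*\le\frac\delta4,\quad\|g(t)-g\|_2\le2r,\quad\E\le e+\kappa .
\end{equation}

Let $\psi$ be a wave with support in a given compact set. As $\|\nabla\psi\|_\infty\to0$ we have $Z^\psi_t\to Z_t$ uniformly for $t\in[0,1]$. Since $g$ is stationary, the motion from $g$ with $W=V+\psi$ then satisfies (\ref{safe}), and even $\|g(t)-g\|_2\le r$. Suppose that $w:=w(\psi,g)<0$ for such a wave. Then the set
\[
\mathcal K:=\{(g',\eta')\in\P\mid\|g'-g\|_2\le r,\ \E(g',\eta')\le e+w\}
\]
is nonempty and compact. Let $(g',\eta')\in\mathcal K$ minimize $\|g'\|_2$.

The motion with $W=V$ leaves $\mathcal K$ invariant. By Lemma~\ref{mix}~(a), $\Pi g'$ is the first component of a pair in $\mathcal K$, and minimality gives $\Pi g'=g'$.

Next let $W=V+\eps\Theta$ for $0\le t\le s/\eps$. Along this motion $\E$ changes by $O(\eps)$, because $E+\eps\Theta$ is conserved along characteristics. By Lemma~\ref{mix}~(b), and since $T_sg=g$, we have $\|g'(t)-g\|_2\le r+o(1)$ as $\eps\to0$. So (\ref{safe}) holds for small $\eps$, and in the limit $T_sg'$ is the first component of a pair in $\mathcal K$. Letting $s\to\infty$, the same is true of the average of $g'$ over the rotations about the $x_3$-axis. By minimality $g'$ is invariant under these rotations.

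The axis was arbitrary, so $(g',\eta')$ is a symmetric pair with $\E<e$. This is a contradiction. Hence $g$ is passive, and $g\in\I$ by Lemma~\ref{iso}~(b).

{\em Step 4: The limit $\kappa\to0$.} Along a subsequence the pairs just constructed converge to a symmetric pair $(g,H_*)\in\P$ with $g\in\I$. By (\ref{close2}) the forces $\nabla V$ converge to $\nabla U_g$ in $L^2$, so $g$ is a steady state.

The sequence $(f_n)$ now exists by the definition of $\P$. The assertion on its translates follows from Lemma~\ref{bounds}~(b). Finally, $-\frac1{8\pi}\|\nabla U_g\|_2^2\le H_*\le\H(\fin)$, which shows that $g\ne0$ if $\H(\fin)<0$. \prfe

\section{Secular stability}

Let $f_0\ne0$ be a bounded steady state with compact support and potential $U_0$. We call $f_0$ {\em secularly stable} if for every $\epsilon>0$ there is $\delta>0$ such that every $\delta$-admissible motion starting at $\fin=f_0$ satisfies
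\[
\inf_{a\in\R^3}\|f(t)-f_0(\cdot-a,\cdot)\|_1\le\epsilon\qquad\mbox{for all }t .
\]
The class of isotropic states treated in \cite{LMR2,Le} is given by the following condition.
\begin{itemize}
\item[(A)] $f_0=F(\frac12|v|^2+U_0)$, where $F$ is continuous, $F=0$ on $[E_0,\infty[$ for some $E_0<0$, and $F$ is $C^1$ with $F'<0$ on $]-\infty,E_0[$.
\end{itemize}

\begin{theorem}\label{crit}
\begin{itemize}
\item[{\rm(a)}] Let $f_0\notin\I$, so that $d_0:=\inf_{g\in\I}\|f_0-g\|_1>0$. For every $\delta>0$ and every $d<d_0$ there is a $\delta$-admissible motion starting at $f_0$ whose end state has $L^1$ distance greater than $d$ from all translated and rotated copies of $f_0$. If $f_0$ is spherically symmetric, the motion can be chosen strongly $\delta$-admissible.
\item[{\rm(b)}] A secularly stable steady state belongs to $\I$. If it is spherically symmetric, it is a nonincreasing function of the particle energy alone.
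\item[{\rm(c)}] Every steady state which satisfies {\rm(A)} is secularly stable.
\end{itemize}
In particular, a compactly supported steady state of the form {\rm(\ref{camm})} with $k>0$ and $\gamma,l\ge0$ is secularly stable if and only if $\gamma=l=0$.
\end{theorem}

\prf Let $(f_n)$ be the sequence from Theorem~\ref{gen}, or from Theorem~\ref{sph} in the symmetric case. If (a) were false, there would be shifts $a_n$ and rotated copies $\tilde f_n$ of $f_0$ with
\[
\|f_n(\cdot+a_n,\cdot)-\tilde f_n\|_1\le d+1/n .
\]
Along a subsequence $\tilde f_n$ converges in $L^1$ to a rotated copy $\tilde f$, and $f_n(\cdot+a_n,\cdot)\rightharpoonup g\in\I$. By lower semicontinuity $\|g-\tilde f\|_1\le d$. Since $\I$ is invariant under rotations, this contradicts $d<d_0$.

The first part of (b) follows from (a). For the second, write $f_0=\varphi(x,E)$ with $E=\frac12|v|^2+U_0(x)$ and $\varphi$ nonincreasing in $E$. We test the stationary equation with $v_i\zeta(x,E)$, where $\zeta$ is smooth with compact support in $\{E>U_0(x)\}$. This gives
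\[
\iint\varphi\,\partial_{x_i}\bigl((E-U_0)^{3/2}\zeta\bigr)\,dx\,dE=0,
\]
so $\nabla_x\varphi=0$ on that set. For a spherically symmetric state the sets $\{U_0<E\}$ are connected, and $\varphi$ depends on $E$ alone.

For (c) we use the following case of \cite[Theorem 2 (ii)]{Le}, which rests on \cite{LMR2}. Under assumption (A) there exist $K,r_0>0$ such that every $f$ of finite kinetic energy which is equimeasurable with $f_0$ and has
\begin{equation}\label{near}
\inf_a\bigl(\|U_f-U_0(\cdot-a)\|_\infty+\|\nabla U_f-\nabla U_0(\cdot-a)\|_2\bigr)<r_0
\end{equation}
satisfies
\[
\inf_a\|f-f_0(\cdot-a,\cdot)\|_1\le K\bigl(\H(f)-\H(f_0)\bigr)^{1/2}.
\]
Along a $\delta$-admissible motion with $\delta\le1$, the state $f(t)$ is equimeasurable with $f_0$ and continuous in $L^1$, and its kinetic energy is bounded. By (\ref{st1}) and interpolation there is $r_1>0$ such that (\ref{near}) holds as long as the $L^1$ distance from the translates of $f_0$ is at most $r_1$. During that time this distance is at most $K\sqrt\delta$. If $K\sqrt\delta<r_1$, this bound therefore holds for all $t$.

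Finally, a state (\ref{camm}) satisfies (A) if $\gamma=l=0$. Otherwise it depends on $L$ at fixed $x$ and $|v|$, and does not belong to $\I$. \prfe

\noindent{\bf Final Remarks:}
\begin{itemize}
\item[(a)] A spherically symmetric external field conserves $L$ along characteristics. It changes the energy-Casimir functional of \cite{GR1} only through $\H$, so the stability argument given there extends to such fields. By Theorem~\ref{crit}, the restriction to spherical symmetry cannot be dropped for any bounded anisotropic Camm state, however small $\gamma$ and $l$ are.
\item[(b)] The external field is constructed together with the motion, and we have no estimate for the time it needs. In particular $\int\|\nabla\phi(t)\|_\infty dt$ is not shown to be small. For this reason the proof does not give instability of the isolated system under small perturbations of the initial data.
\item[(c)] The necessary condition $f_0\in\I$ and the sufficient condition (A) do not quite coincide. We do not treat the stability of states in $\I$ which violate (A), for example those whose profile has jumps or flat parts.
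\end{itemize}

\end{document}
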